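\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,braket}
\usepackage[margin=1in]{geometry}
\newcommand{\ee}{\mathrm{e}}
\title{Optimal robustness of deformed catlike states under photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Photon loss quickly degrades large superpositions, and deforming the oscillator algebra has been proposed as a remedy. We determine the best fidelity that any deformation can give. Let $\mu$ be the fraction of photons lost. Among all even states with at least $M$ photons, the optimal fidelity is $\frac12-(\frac14+o(1))\sqrt{\mu^3M}$ for $(\ln M)/M\le\mu\ll M^{-1/3}$, and it tends to $\frac18$ for $\mu\gg M^{-1/3}$. The fidelity of the ordinary catlike state already vanishes for $\mu\gg M^{-1/2}$. The first optimum is attained by explicit generalized Heisenberg algebra catlike states. For oscillators with an increasing spectrum, the optimum at mean photon number $N$ has order $(1+\mu^3N)^{-1/2}$ on bounded time intervals. Finally, at equal and large $N$, generalized su(1,1) catlike states with fixed parameters are less robust than ordinary ones, which reverses the ordering observed at equal amplitude.
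\end{abstract}
\begin{quotation}
\noindent{\bf Keywords:} Catlike states, decoherence, fidelity, generalized Heisenberg algebra.
\end{quotation}

\section{Introduction}
Coherent states go back to Schr\"odinger \cite{Sch} and became a basic tool of quantum optics through the work of Glauber \cite{Gla}. Replacing the annihilation operator by a deformed one gives the nonlinear coherent states \cite{MV}. They include the Barut-Girardello states of su(1,1) \cite{BG} and the coherent states of the generalized Heisenberg algebra (GHA) \cite{HCR}. The sum of two such states with opposite amplitudes is called a catlike state.

Several ways of making catlike states resist dissipation have been explored. Mancini and Man'ko found that deformed superpositions can outlast ordinary ones \cite{MM}, and further deformations were examined in \cite{CRR,BE}. Belfakir, Belhaj and Hassouni \cite{BBH} computed the fidelity of GHA and generalized su(1,1) catlike states for a four-parameter oscillator. From plots at equal amplitude, they concluded that suitable parameters improve on the harmonic oscillator and that the su(1,1) states are the more robust. Other works optimize a squeezing operation in order to protect the purity or the Wigner negativity \cite{Ser,LeJ,Pro}, or use bright superpositions whose components stay close together \cite{Sta}. Each of these studies concerns a chosen family of states. To our knowledge, the best possible fidelity has not been determined.

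The aim of this work is to solve that optimization problem for the master equation and the fidelity used in \cite{BBH}. Our main result, equation (\ref{main}), gives the asymptotic optimum with exact constants over all even states, and so covers every deformation and every squeezing. The time during which a state of $M$ photons can keep a fidelity near $1/2$ scales as $M^{-1/3}$, against $M^{-1/2}$ for the ordinary catlike state. The oscillator of \cite{BBH} reaches this limit in a parameter region that was not examined there.

The paper has the following plan. Section \ref{s2} recalls the two algebras and constructs the states we need. Section \ref{s3} derives the optimal fidelity. Section \ref{s4} treats the lifetime, the parity and the increasing spectra, and compares the two algebras. Section \ref{s5} concludes.

\section{GHA, generalized su(1,1) algebra and catlike states}\label{s2}
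\subsection{Generalities on the two algebras}
Let $\varepsilon_0<\varepsilon_1<\dots$ be the spectrum of a deformed oscillator. In both algebras the annihilation operator maps $\ket n$ to $\sqrt{u_n}\ket{n-1}$, where \cite{HCR,BBH}
\begin{equation}\label{u}
u_n=\varepsilon_n-\varepsilon_0\quad\text{(GHA)},\qquad
u_n=(\varepsilon_n-\varepsilon_0)(\varepsilon_n+\varepsilon_0-1)\quad\text{(su(1,1))}.
\end{equation}
The second case requires $\varepsilon_0+\varepsilon_1>1$. In both cases $u_1,u_2,\dots$ is positive and increasing. If $\ket z$ is the eigenstate with eigenvalue $z>0$, the normalized catlike state proportional to $\ket z+\ket{-z}$ is
\begin{equation}\label{cat}
\ket\psi=\sum_{n\ \rm even}c_n\ket n,\qquad c_n\propto\frac{z^n}{\sqrt{u_1\cdots u_n}}.
\end{equation}
An arbitrary positive sequence $u_n$ defines a nonlinear catlike state in the same way, and $u_n=n$ gives the ordinary one. We write $p_n=|c_n|^2$ and $N=\sum_n np_n$.

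\subsection{Gaussian limit of catlike states}
Consider a sequence of states (\ref{cat}) with increasing $u_n$, and numbers $\nu\ge\sigma\to\infty$. Suppose that, for each fixed $K$,
\begin{equation}\label{G}
\ln\frac{u_n}{z^2}=\frac{n-\nu}{\sigma^2}+o\Big(\frac1\sigma\Big)\quad\text{uniformly for } n\ge1,\ |n-\nu|\le K\sigma .
\end{equation}
Put $y=(n-\nu)/\sigma$ and $w_n=z^{2n}/(u_1\cdots u_n)$. Summing (\ref{G}) gives $\ln(w_n/w_{\lfloor\nu\rfloor})=-y^2/2+o(1)$ for $|y|\le K$. Since $u_n$ increases, each outward step beyond $|y|=2$ multiplies $w_n$ by at most $\ee^{-1/\sigma}$. The normalization is therefore a dominated Riemann sum. For even $n\ge0$ we obtain
\begin{equation}\label{gauss}
p_n=\sqrt{\frac2\pi}\,\frac{\ee^{-y^2/2}+o(1)}{Z\sigma}\quad(|y|\le K),\qquad
p_n\le\frac C\sigma\,\ee^{-|y|}\quad(\text{all }y),
\end{equation}
where $C$ is a constant and $Z=(2\pi)^{-1/2}\int_{-\nu/\sigma}^\infty\ee^{-y^2/2}dy\le1$.

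It follows that $N\ge(1-o(1))\nu$. If $\sigma=o(\nu)$, then $Z\to1$, $N\sim\nu$ and the variance is asymptotic to $\sigma^2$. The alternating sum of the unimodal sequence $w_n$ is at most twice its largest term in modulus. Hence $\braket{z|-z}=O(1/\sigma)$, and the two components become orthogonal.

\subsection{Construction of broad catlike states for a deformed harmonic oscillator}
The oscillator of \cite{CRR,BBH}, with its parameter $c$ set to $1$, has the spectrum
\begin{equation}\label{spec}
\varepsilon_n=n+\frac{an+e}{n+d},\qquad |a|<1,\quad d>0,\quad 4(ad-e)\le1-r,
\end{equation}
where $r\in[0,1]$. For fixed parameters, (\ref{u}) gives $u_n=n^q(1+O(1/n))$, with $q=1$ for the GHA and $q=2$ for su(1,1). Thus (\ref{G}) holds as $z\to\infty$, with
\begin{equation}\label{fixed}
\nu=z^{2/q},\qquad\sigma^2=\nu/q .
\end{equation}

We need wider distributions. For $b\ge1$, choose $a=\frac12$, $d=\frac1{8b}$ and $e=\frac d2-\frac18$. These values satisfy (\ref{spec}) with $r=\frac12$, and the GHA has
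\begin{equation}\label{broad}
u_n=n+b-\frac1{8(n+d)}.
\end{equation}
Given $\nu$ and $\sigma$ with $\nu+1\le\sigma^2\le\nu^2$, take $b=\sigma^2-\nu$ and $z=\sigma$. Then $u_n/z^2=1+(n-\nu+O(1))/\sigma^2$, so (\ref{G}) holds. We call this the \emph{broad catlike state} of center $\nu$ and width $\sigma$.

\section{Dissipative decoherence of arbitrary catlike states}\label{s3}
As in \cite{BBH}, the density operator obeys
\begin{equation}
\frac{d\hat\rho}{dt}=\gamma\,\hat a\hat\rho\hat a^\dagger-\frac\gamma2\{\hat a^\dagger\hat a,\hat\rho\},\qquad\hat\rho(0)=\ket\psi\bra\psi,
\end{equation}
and robustness is measured by $F=\mathrm{Tr}(\hat\rho(t)\hat\rho(0))$. We set $\eta=\ee^{-\gamma t}$ and $\mu=1-\eta$.

The mean photon number does not measure the size of an arbitrary state. For example, $\sqrt{1-\epsilon}\ket0+\sqrt\epsilon\ket{2k}$ has $F\ge(1-\epsilon)^2$ however large $k$ is. We therefore say that a state has \emph{at least $M$ photons} if $\sum_{n<M}p_n\le1/M$. Let $F_M$ be the supremum of $F$, at a given time, over all even pure states with at least $M$ photons. We shall prove that, as $M\to\infty$,
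\begin{equation}\label{main}
F_M=\begin{cases}
\frac12\big(1+\ee^{-2\mu M}\big)+o(1)&\text{if }\mu M\le\ln M,\\[3pt]
\frac12-\big(\frac14+o(1)\big)\sqrt{\mu^3M}&\text{if }\mu M\ge\ln M\text{ and }\mu^3M\to0,\\[3pt]
\frac18+o(1)&\text{if }\mu^3M\to\infty .
\end{cases}
\end{equation}
Each line is attained by catlike states of the form (\ref{cat}).

\subsection{Expression of the fidelity}
The solution $\hat\rho(t)$ is the reduced state of
\begin{equation}\label{Psi}
\ket\Psi=\sum_{m,j\ge0}c_{m+j}\sqrt{B(m,j)}\,\ket m\ket j,\qquad B(m,j)=\binom{m+j}j\eta^m\mu^j,
\end{equation}
where $j$ counts the lost photons. Throughout, we write $n=m+j$. Then
\begin{equation}\label{F0}
F=\big\|\braket{\psi|\Psi}\big\|^2=\sum_{j\ \rm even}\Big|\sum_m\sqrt{B(m,j)}\;\bar c_mc_n\Big|^2 .
\end{equation}
A Glauber state $\ket\alpha$ is mapped by (\ref{Psi}) to $\ket{\sqrt\eta\alpha}\ket{\sqrt\mu\alpha}$. For the ordinary catlike state with $z^2=\nu$, this gives
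\begin{equation}\label{ord}
F=\frac{\cosh^2(\sqrt\eta\,\nu)\cosh(\mu\nu)}{\cosh^2\nu}\sim\frac{1+\ee^{-2\mu\nu}}2\,\ee^{-(1-\sqrt\eta)^2\nu}\qquad(\sqrt\eta\,\nu\to\infty).
\end{equation}

Replacing $c_n$ by $|c_n|$ cannot decrease (\ref{F0}), so we assume $c_n\ge0$. We expand the square and call the two even summation indices $m\pm\delta$. This yields
\begin{equation}\label{F1}
F=\sum_{m,j,\delta}B(m,j)\,R\;c_{m+\delta}c_{m-\delta}c_{n+\delta}c_{n-\delta},\qquad
R=\prod_{i=1}^j\Big(1-\frac{\delta^2}{(m+i)^2}\Big)^{1/2}.
\end{equation}
Here $m\ge0$ is any integer, $j$ is even, $|\delta|\le m$ and $\delta\equiv m\pmod2$. The sum $\sum_{i=1}^j(m+i)^{-2}$ lies between $\theta=j/[(m+1)(n+1)]$ and $j/(mn)$. Hence
\begin{equation}\label{R}
R\le\ee^{-\theta\delta^2/2},\qquad\text{and}\qquad-\ln R=(1+o(1))\frac{\theta\delta^2}2\quad\text{if }m\to\infty,\ \delta=o(m).
\end{equation}

A second form uses the even indices $k=n+\delta$ and $l=m-\delta$. With $s=k+l=2m+j$ and $\delta=(k-l-j)/2$,
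\begin{equation}\label{F2}
F=\sum_{k,l}\ \sum_{j\le k,\ j\ \rm even}\omega_s(j)\,R\;c_kc_l\,c_{k-j}c_{l+j},\qquad\omega_s(j)=B\Big(\frac{s-j}2,j\Big).
\end{equation}
The number $s$ counts the photons in two copies of the state. A related two-copy description was used for the purity in \cite{Lupu}. The involution $(k,l)\mapsto(l+j,k-j)$ preserves $\omega_s(j)R$ and exchanges $c_kc_l$ with $c_{k-j}c_{l+j}$.

To control $\omega_s$, consider a walk from $0$ with independent steps of length $2$ (probability $\eta$) or $1$ (probability $\mu$). For any integer $s\ge0$ and $j\equiv s\pmod 2$, $\omega_s(j)$ is the probability of visiting $s$ after exactly $j$ short steps. The walk misses $s$ exactly when it makes a long step from $s-1$. So $U_s=\sum_j\omega_s(j)\le1$ satisfies $1-U_s=\eta U_{s-1}$ and $U_0=1$. For even $s$ this gives
\begin{equation}\label{U}
\frac12\le U_s=\frac{1+\eta^{s+1}}{1+\eta}\le\frac12+\frac\mu2+\ee^{-\mu s}.
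\end{equation}

Let $J_i$ be the binomial number of short steps among the first $i$ steps. A visit to an even $s$ takes $(s+j)/2$ steps, so $J_{s/2}\le j\le J_s$. If $J_s\le2\mu s$, then also $j\le J_{\lfloor s/2+\mu s\rfloor}$. When $\mu\to0$ and $\mu s\to\infty$, Chebyshev's inequality therefore shows that
\begin{equation}\label{lln}
j=(1+o(1))\,\mu s/2\quad\text{outside a set of $\omega_s$-weight }o(1).
\end{equation}
The mean of $\ee^{J_s}$ is at most $\ee^{2\mu s}$, so Markov's inequality also gives
\begin{equation}\label{tail}
\sum_{j>j_0}\omega_s(j)\le\ee^{2\mu s-j_0}.
\end{equation}

\subsection{Short and intermediate times}
Only even $j$ appear in (\ref{F0}), so $F$ is at most the probability of an even number of losses. For every $n$,
\begin{equation}\label{par}
\Big|\sum_{j\ \rm even}B(n-j,j)-\frac12\Big|=\frac12|1-2\mu|^n\le\frac12\ee^{-2\mu\eta n}.
\end{equation}
Thus $F_M\le\frac12(1+\ee^{-2\mu\eta M})+1/M$. By (\ref{gauss}), the ordinary catlike state with $\nu=M+M^{3/4}$ has at least $M$ photons for large $M$. By (\ref{ord}), it meets this bound up to $o(1)$ when $\mu M\le\ln M$. This proves the first line of (\ref{main}).

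\paragraph{Upper bound in the second line.}
We apply the weighted arithmetic-geometric mean argument known as Schur's test. Fix $s$ and $j\ge2$ in (\ref{F2}), and put
\[
Y_k=c_kc_{s-k},\qquad P_s=\sum_kY_k^2,\qquad\xi=\min(2,j\sqrt\theta),\qquad\kappa=1-\xi/2,\qquad w=\xi\delta/j .
\]
By (\ref{R}),
\[
R\,Y_kY_{k-j}\le\tfrac12\ee^{-w^2/2}\big(\ee^{\kappa w}Y_k^2+\ee^{-\kappa w}Y_{k-j}^2\big).
\]
Let $v=\xi(k-s/2)/j$. The square $Y_k^2$ occurs in the term $k$, where $w=v-\xi/2$, and in the term $k+j$, where $w=v+\xi/2$. Its total coefficient is at most
\[
\tfrac12\ee^{-(v-\xi/2)^2/2+\kappa(v-\xi/2)}+\tfrac12\ee^{-(v+\xi/2)^2/2-\kappa(v+\xi/2)}
=\ee^{-\xi/2+\xi^2/8}\,\ee^{-v^2/2}\cosh v .
\]
Since $\cosh v\le\ee^{v^2/2}$, every even state satisfies
\begin{equation}\label{schur}
F\le\sum_sP_s\sum_j\omega_s(j)\,\ee^{-\xi/2+\xi^2/8}
\end{equation}
at every time. The term $j=0$ is included with $\xi=0$.

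Now let $x=\mu^3M\to0$ and $\mu M\ge\ln M$. The $P_s$ form the distribution of a sum of two independent photon numbers, so $\sum_{s<2M}P_s\le2/M$. For $s\ge2M$, (\ref{lln}) gives
\[
j^2\theta=(1+o(1))\mu^3s/2\ge(1-o(1))x
\]
outside a weight $o(1)$, uniformly in $s$. The function $1-\ee^{-\xi/2+\xi^2/8}$ is nonnegative and increasing on $[0,2]$, and it is asymptotic to $\xi/2$ at zero. Combining (\ref{U}) and (\ref{schur}), we get
\[
F_M\le\frac12+\frac\mu2+\frac1{M^2}+\frac2M-\Big(\frac14-o(1)\Big)\sqrt x .
\]
The three small positive terms are $o(\sqrt x)$, because $1/M\le\mu=\sqrt{x/(\mu M)}$.

\paragraph{Attainment by broad catlike states.}
Take the broad catlike state with
\begin{equation}\label{opt}
\nu=M+M^{3/4},\qquad\sigma=\mu^{1/4}\nu^{3/4}.
\end{equation}
Here $\sqrt\nu\ll\sigma\ll\nu^{2/3}$ and $\mu\nu=o(\sigma)$. By (\ref{gauss}), the state has at least $M$ photons for large $M$.

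For $X,X'>0$ one has $XX'=(X^2+X'^2)/(2\cosh\ell)$, where $\ell=\ln(X/X')$. Using the involution in (\ref{F2}), we obtain
\begin{equation}\label{F3}
F=\sum_{k,l}p_kp_l\sum_{j\le k}\omega_s(j)\frac R{\cosh\ell},\qquad
\ell=-\frac12\sum_{i=1}^j\ln\frac{u_{l+i+2\delta}}{u_{l+i}} .
\end{equation}
All terms are nonnegative. We keep those with $|k-\nu|,|l-\nu|\le\sigma\ln^2\nu$ and $j\le10\mu\nu$. By (\ref{gauss}), (\ref{U}) and (\ref{tail}), their weights $p_kp_l\omega_s(j)$ add up to at least $\frac12-O(M^{-5})$.

For the indices that occur, (\ref{broad}) gives $\ln(u_{i+1}/u_i)=(1+o(1))/\sigma^2$. Hence $\ell=-(1+o(1))j\delta/\sigma^2$. Together with (\ref{R}), this shows that
\[
\frac R{\cosh\ell}\ge1+\ln R-\frac{\ell^2}2=1-(1+o(1))\,\frac{\delta^2}2\Big(\frac j{\nu^2}+\frac{j^2}{\sigma^4}\Big).
\]
Since $j=o(\sigma)$, we have $\delta^2\le(\frac14+o(1))(k-l)^2+o(\sigma^2)$. The mean of $(k-l)^2$ is asymptotic to $2\sigma^2$. By (\ref{U}) and (\ref{lln}), the retained $j$ satisfy $\sum_j\omega_s(j)j^i=(\frac12+o(1))(\mu\nu)^i$ for $i=1,2$, uniformly in $k$ and $l$. Therefore
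\begin{equation}\label{trade}
F\ge\frac12-O(M^{-5})-\frac{1+o(1)}8\Big(\frac{\mu\sigma^2}\nu+\frac{\mu^2\nu^2}{\sigma^2}\Big)=\frac12-\Big(\frac14+o(1)\Big)\sqrt x .
\end{equation}
This completes the second line of (\ref{main}).

The two terms in the bracket of (\ref{trade}) explain the result. A wide distribution is dephased, because the lost photons carry information about $n$. A narrow distribution drifts away from its initial position. The width (\ref{opt}) balances the two effects. For $M^{-1/2}\ll\mu\ll M^{-1/3}$ the broad state has $F\to\frac12$, while (\ref{ord}) tends to zero.

\subsection{Long times}
We use the theorem of Motzkin and Straus \cite{MS} in the following form. If the vertices of a graph without triangles carry nonnegative weights $p_n$ of sum at most $1$, then the sum of $p_np_{n'}$ over its edges is at most $\frac14$. The statement passes to countable graphs by taking limits.

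Put $\tau=\gamma t$, and join two positive integers $n>n'$ when
\begin{equation}\label{edge}
2\tau/3<\ln(n/n')<4\tau/3 .
\end{equation}
Two such logarithms add up to more than $4\tau/3$, so this graph has no triangles.

For $j\ge1$, let $W_j$ be the set of $m\ge1$ with $|\ln(\mu m/(\eta j))|<\tau/6$, and let $W_0$ be empty. If $m\in W_j$, then $\mu n/j=\mu+\eta\cdot\mu m/(\eta j)$ also lies strictly between $\ee^{-\tau/6}$ and $\ee^{\tau/6}$. Hence $n=m+j$ satisfies (\ref{edge}) with every $n'\in W_j$.

We split (\ref{Psi}) into three parts. The first, $\Psi_1$, contains the terms with $\eta n\ge M/2$ and $m\in W_j$. The Cauchy-Schwarz inequality, (\ref{par}) and the Motzkin-Straus theorem give
\[
\|\braket{\psi|\Psi_1}\|^2\le\sum_{j\ \rm even}\ \sum_{n'\in W_j}p_{n'}\sum_{\substack{m\in W_j\\ \eta n\ge M/2}}p_nB(m,j)
\le\frac{1+\ee^{-\mu M}}2\sum_{\rm edges}p_np_{n'}\le\frac{1+\ee^{-\mu M}}8 .
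\]

The second part, $\Psi_2$, contains the remaining terms with $m\ge M$. For given $n$, the variable $j$ is binomial with mean $\mu n$ and variance $\mu\eta n$. If $|j-\mu n|<\mu^2\eta n/6$, then $\mu m/(\eta j)$ lies strictly between $1-\mu/6$ and its inverse. Since $1-\mu/6\ge\eta^{1/6}$, this implies $m\in W_j$. For $\eta n\ge M/2$, Chebyshev's inequality thus bounds the probability of $m\notin W_j$ by $72/(\mu^3M)$. For $\eta n<M/2$, it bounds the probability of $m\ge M$ by $2/M$. So $\|\Psi_2\|^2\le72/(\mu^3M)$.

The last part has $m<M$, and so $\|\braket{\psi|\Psi_3}\|^2\le\sum_{m<M}p_m\le1/M$. Adding the three norms, we find for all $M\ge1$ and $t>0$ that
\begin{equation}
\sqrt{F_M}\le\sqrt{\frac{1+\ee^{-\mu M}}8}+\frac{10}{\sqrt{\mu^3M}} .
\end{equation}

To attain this bound, write $\ket{C_\alpha}=\ket\alpha+\ket{-\alpha}$ for Glauber states and take
\begin{equation}\label{two}
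\ket\psi=A^{-1/2}\big(\ket{C_\alpha}+\ket{C_{\sqrt\eta\alpha}}\big),\qquad\alpha=\sqrt{2M/\eta},
\end{equation}
where $A$ normalizes the state. Its even coefficients are positive, so it has the form (\ref{cat}) for some positive sequence $u_n$. Its weight below $M$ is exponentially small in $M$.

When $\mu^3M\to\infty$, we have $A\to4$ and $\|C_{\sqrt\mu\alpha}\|\to\sqrt2$. Consider the overlap of $\Psi$ with $\psi\otimes C_{\sqrt\mu\alpha}$. Each of the two terms $\ket{\pm\sqrt\eta\alpha}\ket{\pm\sqrt\mu\alpha}$ of $\Psi$ contributes at least $1/A$, and all other contributions are positive. Hence
\[
F\ge\frac4{A^2\|C_{\sqrt\mu\alpha}\|^2}\longrightarrow\frac18,
\]
and (\ref{main}) is proved.

\section{Physical properties of deformed catlike states under decoherence}\label{s4}
The state (\ref{two}) is tuned to one instant, at which its outer components arrive at the initial positions of the inner ones. We now examine what is possible on average over time, and for increasing spectra.

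\subsection{Lifetime}
Since $F(t)\to p_0$, the plain time integral of $F$ diverges for the states (\ref{cat}). We define the lifetime, in units of $1/\gamma$, by
\[
T=\gamma\int_0^\infty\ee^{-\gamma t}F\,dt=\int_0^1F\,d\eta .
\]
We have $\int_0^1B(m,j)\,d\eta=1/(n+1)$, and $R$ does not depend on $\eta$. The inequality $2XX'\le X^2+X'^2$ and the involution in (\ref{F2}) give
\[
T\le\sum_{k,l}p_kp_l\sum_{j\le k,\ j\ \rm even}\frac R{n+1}.
\]
Put $y=s/2+1\ge(k+2)/2$, so that $y\le n+1\le2y$. With $g(v)=\exp(-v^3/(32y^2))$, (\ref{R}) yields
\[
R\le\exp\Big(-\frac{j(k-l-j)^2}{32y^2}\Big)\le g(j)+g(|k-l-j|).
\]
The sum of the right side over even $j\ge0$ is at most $2+\frac32\int_0^\infty g=2+\frac32\Gamma(\frac43)(32y^2)^{1/3}$, which is less than $6.3\,y^{2/3}$. Thus every even state satisfies
\begin{equation}\label{life}
T\le8\sum_kp_k\,(k+2)^{-1/3}.
\end{equation}
In particular, $T\le8M^{-1/3}+8/M$ for every even state with at least $M$ photons.

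Next, suppose that (\ref{G}) holds with $\sigma^3/\nu^2\to\lambda<\infty$. We integrate (\ref{F1}) over $\eta$ and set $n=\nu+\sigma y$, $j=2\sigma w$ and $\delta=\sigma v$. The summation points have density $\sigma^3/2$ in these variables. By (\ref{gauss}), the terms with $n<\nu/2$ are negligible and the others have an integrable majorant. Equations (\ref{gauss}) and (\ref{R}) then give
\begin{equation}\label{Tlim}
\frac\nu\sigma\,T\to\frac1\pi\int_0^\infty\!dw\iint dy\,dv\;\ee^{-y^2/2-(y-2w)^2/2-(1+\lambda w)v^2}=\int_0^\infty\frac{\ee^{-w^2}dw}{\sqrt{1+\lambda w}} .
\end{equation}
For $\lambda=1$, Jensen's inequality bounds the last integral below by $\frac{\sqrt\pi}2(1+\pi^{-1/2})^{-1/2}>0.7$. So the broad catlike state of width $\nu^{2/3}$ has $T\ge0.7\,N^{-1/3}$ for large $N$, and the exponent in (\ref{life}) is optimal.

\subsection{Photon distribution and parity}
If $u_n$ increases, then $p_{n+2}/p_n=z^4/(u_{n+1}u_{n+2})$ decreases, so the sequence $p_0,p_2,p_4,\dots$ is log-concave. Among log-concave distributions on $\{0,1,\dots\}$ with a given mean, the geometric one maximizes the mean of every convex function $\varphi$ \cite{Whitt,Mar}. In our notation,
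\begin{equation}\label{cx}
\sum_ip_{2i}\,\varphi(i)\le\sum_i\beta(1-\beta)^i\varphi(i),\qquad\beta=\frac2{N+2}.
\end{equation}
The parity $V=\mathrm{Tr}[\hat\rho(t)(-1)^{\hat a^\dagger\hat a}]$ measures the central interference fringe of the Wigner function. It equals $\sum_ip_{2i}(1-4\mu\eta)^i$. So, for all $N$, all $t$ and all increasing $u_n$,
\begin{equation}
V\le\frac1{1+2\mu\eta N}.
\end{equation}
This bound is sharp. In (\ref{broad}), let $b\to\infty$ with $z^2=b\sqrt{1-\beta}$. Since $u_n\ge b$ and $u_n/b\to1$, the photon distribution and its mean converge to the geometric ones. By comparison, the ordinary catlike state has $V=\cosh((1-2\eta)z^2)/\cosh z^2$, which is exponentially small in $N$ at any fixed $t>0$.

\subsection{Fidelity for increasing spectra}
We now show that every catlike state with increasing $u_n$ satisfies
\begin{equation}\label{inc}
F\le\frac{25}{\sqrt{1+\mu^3N}}\qquad\text{for all $N$ and $t$}.
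\end{equation}
Put $\tilde p_n=p_n$ for even $n$ and $\tilde p_n=\sqrt{p_{n-1}p_{n+1}}$ for odd $n$. This sequence is log-concave. For odd $n$ it is at most $(p_{n-1}+p_{n+1})/2$, so its sum over either parity class is at most $1$.

By log-concavity, $\tilde p_m\tilde p_n\le\tilde p_{m+i}\tilde p_{n-i}$ for $0\le i\le j$. Writing $*$ for convolution, we therefore have in (\ref{F1})
\[
c_{m+\delta}c_{m-\delta}c_{n+\delta}c_{n-\delta}\le\tilde p_m\tilde p_n\le\frac{(\tilde p*\tilde p)_s}{j+1}.
\]
The sum $\sum_\delta R$ equals $m+1$ for $j=0$. For $j\ge2$ it is at most $1+\sqrt{\pi/(2\theta)}$, by (\ref{R}). In both cases it is at most $3(n+1)/\sqrt{j+1}$. Moreover, since $n\ge s/2$,
\[
\frac{(n+1)B(m,j)}{(j+1)^{3/2}}=\Big[\frac{(j+2)B(m,j+1)B(m,j+2)}{\mu^3(j+1)(n+2)}\Big]^{1/2}\le\frac{\omega_{s+1}(j+1)+\omega_{s+2}(j+2)}{\sqrt{\mu^3(s+4)}} .
\]
Summing over $j$ at fixed $s$ and using $U_{s+1},U_{s+2}\le1$, we obtain
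\[
\mu^{3/2}F\le6\sum_{s\ \rm even}\frac{(\tilde p*\tilde p)_s}{\sqrt{s+4}}\le6\sum_k\frac{\tilde p_k}{\sqrt{k+4}}\le12\sum_k\frac{p_k}{\sqrt{k+2}} .
\]
Apply (\ref{cx}) to the last sum. The geometric probabilities are at most $\beta$, so this sum is at most $\beta\int_0^{1/\beta}(2v)^{-1/2}dv=2/\sqrt{N+2}$. Hence $\mu^3NF^2\le24^2$, and together with $F\le1$ this proves (\ref{inc}).

The order in (\ref{inc}) is attained by the broad catlike state of width $\sigma=\max(\nu^{2/3},\mu\nu)$. Let $\gamma t$ stay bounded and $\mu\nu\to\infty$. In (\ref{F1}), keep the terms with
\[
\nu\le n\le\nu+\sigma,\qquad|j-\mu n|\le(\mu n)^{2/3},\qquad|\delta|\le KL,\qquad\text{where}\quad\frac1{L^2}=\frac1{\sigma^2}+\frac\mu{2\eta\nu}.
\]
Here $L\to\infty$, $L=o(\nu)$, $|m-\nu|\le(1+o(1))\sigma$ and $\theta\le(1+o(1))\mu/(\eta\nu)$. By (\ref{gauss}) and (\ref{R}), each retained term is at least
\[
(1-o(1))\,B(m,j)\,\frac2{\pi\ee\sigma^2}\,\ee^{-\delta^2/L^2}.
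\]
For each $n$, the retained weights $B(m,j)$ sum to $\frac12+o(1)$, by (\ref{par}) and Chebyshev's inequality. Letting $K\to\infty$ after $\nu$, the sums over $\delta$ and $n$ give the factors $\sqrt\pi L/2$ and $\sigma$. Thus $F\ge(1-o(1))L/(2\ee\sqrt\pi\,\sigma)$.

Finally, $\mu\sigma^2/\nu\le1+\mu^3\nu$ gives $\sigma^2/L^2\le3(1+\mu^3\nu)/(2\eta)$. Since $\ee\sqrt{6\pi}<12$ and $N\ge(1-o(1))\nu$, we eventually have
\begin{equation}\label{low}
F\ge\frac1{12}\sqrt{\frac\eta{1+\mu^3N}} .
\end{equation}
If instead $\mu N$ stays bounded, the term $j=0$ of (\ref{F0}) gives $F\ge\eta^N$ by Jensen's inequality, and this is of order one. At a fixed time, the best increasing spectrum therefore replaces the exponential decay (\ref{ord}) by a decay of exact order $N^{-1/2}$.

\subsection{Comparison of the two algebras at equal photon number}
Let the parameters in (\ref{spec}) be fixed and let $N\to\infty$. Equations (\ref{fixed}) and (\ref{Tlim}), with $\lambda=0$, give
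\begin{equation}
T_{\rm GHA}\sim T_{\rm ordinary}\sim\sqrt{\frac\pi{4N}},\qquad T_{\rm su(1,1)}\sim\sqrt{\frac\pi{8N}} .
\end{equation}

The same ordering holds at every fixed $t>0$. We have $u_1\cdots u_n=(n!)^q(n+2)^{O(1)}$. Put $v=n/\nu$, $w=m/\nu$ and
\[
h(v)=v\ln v-v+1,\qquad D(v,w)=w\ln\frac w{\eta v}+(v-w)\ln\frac{v-w}{\mu v}.
\]
By Stirling's formula, $p_n=\ee^{-q\nu h(v)}$ and $B(m,j)=\ee^{-\nu D(v,w)}$, up to powers of $n+\nu$. By (\ref{F0}), $F$ lies between $\max p_mp_nB$ and $(\sum\sqrt{p_mp_nB})^2$, both taken over even $m$ and $j$. The terms with $n>K\nu$ are negligible for large $K$, and there are $O(\nu^2)$ others. Hence
\begin{equation}
F=\ee^{-(I_q+o(1))N},\qquad I_q=\min_{0\le w\le v}\big[q\,h(v)+q\,h(w)+D(v,w)\big].
\end{equation}
The ordinary state has $q=1$, so (\ref{ord}) gives $I_1=(1-\sqrt\eta)^2$. Since $h\ge0$, we have $I_2\ge I_1$. Equality would force the minimizer for $q=2$ to be $v=w=1$. But $D(1,1)=-\ln\eta\ge2(1-\sqrt\eta)>I_1$. Therefore $I_2>I_1$.

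At equal and large $N$, the su(1,1) fidelity is thus exponentially smaller than the GHA and ordinary ones. This does not contradict the plots of \cite{BBH}, which compare states of equal $z$ and different photon numbers.

\section{Conclusion}\label{s5}
We have determined the asymptotically optimal fidelity of large even states under photon loss, at all times outside the crossover where $\mu^3M$ is of order one. Between $\mu=(\ln M)/M$ and the crossover, GHA catlike states of the four-parameter oscillator are optimal among all even states, including the leading correction to $\frac12$. Beyond the crossover the optimum is $\frac18$, while increasing spectra give the order $(\mu^3N)^{-1/2}$. The optimal lifetime has order $M^{-1/3}$. Within the four-parameter family these gains require a deformation that grows with the photon number, since fixed parameters give a lifetime of order $N^{-1/2}$.

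An incoherent mixture of the two components already has fidelity close to $\frac12$ with the catlike state. The gain in (\ref{main}) therefore concerns the survival of the components. By (\ref{par}), no state with at least $M$ photons keeps its parity once $\mu\eta M\gg1$. The exact crossover function and the best constants in (\ref{life}) and (\ref{inc}) remain open.

\end{document}
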